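\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{defin}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbf V}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cc}{\mathsf c}
\newcommand{\sn}{\mathsf s}

\begin{document}
\title{The sharp decay threshold in inverse scattering at fixed energy for the Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}\medskip

\noindent We consider two Dirac operators in $\R^3$, with short-range electromagnetic potentials of class $C^1$, that have the same scattering matrix at one energy. We prove that their electric potentials and magnetic fields coincide if the fields differ by $O(e^{-w(|x|)})$, where $w$ satisfies a mild regularity condition and $\int_1^\infty w(r)r^{-2}dr=\infty$. The rate $w(r)=r/\log r$ is allowed, and the potentials themselves need neither fast decay nor analyticity. The integral condition is sharp. Whenever it fails, we construct a non-zero smooth radial potential, of size $O(e^{-w(|x|)})$ with all its derivatives, whose scattering matrix at the given energy is the identity. Both results also hold for the Schr\"odinger operator $-\Delta+q$. In particular, there are real transparent potentials of the Schwartz class in three dimensions.

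\section{Introduction.}

We write $D=-i\nabla$ and consider in $L^2(\R^3;\mathbb C^4)$ the Dirac operators $H_0=\alpha\cdot D+m\beta$ and $H=H_0+\V$, where
\begin{equation}\label{pot}
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},\qquad
\V=\begin{pmatrix}V_+&\sigma\cdot A\\ \sigma\cdot A&V_-\end{pmatrix},
\end{equation}
and $\sigma_j$ are the Pauli matrices. We ask whether the scattering matrix $S(E)$ at a single energy $|E|>m$ determines the electric potentials $V_\pm$ and the magnetic field $B=\operatorname{rot}A$.

One group of known results assumes that each potential decays exponentially. For the Schr\"odinger equation uniqueness is then due to Novikov \cite{No} and, with a magnetic field, to Eskin and Ralston \cite{ER}; see also \cite{UV,PSU}. For the Dirac equation it is due to Isozaki \cite{Is} and Goto \cite{Go}. Compactly supported potentials and the related boundary value problem were treated by Nakamura and Tsuchida \cite{NT}, and by Salo and Tzou \cite{ST}.

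A second group allows slow decay, but requires a rigid behavior at infinity. Weder \cite{We} proved uniqueness for Schr\"odinger operators whose potentials agree outside a ball, and combined this with the recovery of homogeneous asymptotics in \cite{WY}. Potentials with analyticity properties in the radial variable were studied by Vasy and Wang \cite{VW} and by Daud\'e and Nicoleau \cite{DN}.

Our starting point is the work of Naumkin and Weder \cite{NW} on the Dirac equation. Their Theorem 9.1 and Corollary 9.2 give uniqueness for smooth short-range potentials (\ref{pot}) such that $V_\pm$ and $B$ are known outside a bounded domain, provided that $E$ is not in the spectrum of certain boundary value problems in that domain. With their expansion of the scattering amplitude, they conclude in Theorem 9.3 that $S(E)$ determines $V=V_+=V_-$ and $B$ when these are convergent sums of homogeneous terms at infinity.

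Some hypothesis is necessary. For the Schr\"odinger equation in $\R^3$, Sabatier \cite{Sa} found potentials decaying like $|x|^{-3/2}$ that are transparent, that is, whose scattering matrix at one energy is the identity. In $\R^2$, Grinevich and Novikov \cite{GN} constructed transparent potentials of the Schwartz class. We know of no earlier real, rapidly decreasing example in $\R^3$.

In this paper we locate the border between uniqueness and non-uniqueness. Suppose that $w(r)/r$ is non-increasing and that $w$ grows faster than every power $r^a$, $a<1$. Consider short-range $C^1$ potentials such that
\begin{equation}\label{diff}
\sum_\pm|\nabla V^{(1)}_\pm-\nabla V^{(2)}_\pm|+|B_1-B_2|=O(e^{-w(|x|)}),\qquad |x|\to\infty .
\end{equation}
We prove that \emph{(\ref{diff}) and $S_1(E)=S_2(E)$ force $V^{(1)}_\pm=V^{(2)}_\pm$ and $B_1=B_2$ if and only if}
\begin{equation}\label{QA}
\int_1^\infty\frac{w(r)}{r^2}\,dr=\infty
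\end{equation}
(Theorems \ref{main} and \ref{transp}). This contains the three results of \cite{NW} quoted above and removes their spectral hypothesis. It also allows us to replace convergence of the homogeneous expansions by a remainder estimate of Carleman type (Corollary \ref{hom}). Even when one of the potentials is zero, it goes beyond exponential decay. Our counterexamples have $V_-=0$ and $A=0$. In the smaller class $V_+=V_-$ we prove that (\ref{QA}) is sufficient, but we do not decide whether it is necessary.

Like the proofs in \cite{UV,PSU}, ours combines an integral identity, a density theorem and complex geometrical optics solutions in the sense of Sylvester and Uhlmann \cite{SU}. In those papers large complex frequencies are reached by analytic continuation, which uses the exponential decay of each potential. We use no continuation. Instead we construct solutions that behave like $e^{\tau(x_3+ix_1)}$ on a large ball, with $\tau$ arbitrarily large, and yet grow no faster than $e^{w/3}$ at infinity. They come from a Carleman weight whose slope decreases, starting from $\tau$, at a speed of at most $w(r)/r^2$. Condition (\ref{QA}) says that every initial slope can be used up in this way. The counterexamples come from a Riemann--Hilbert problem in the complex angular momentum.

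Section 2 collects facts from scattering theory. In Section 3 we prove the density theorem, and in Section 4 we construct the special solutions. Uniqueness is proved in Section 5, and the transparent potentials are constructed in Section 6.

\section{Basic notions.}

We fix $E$ with $|E|>m$ and put $k=\sqrt{E^2-m^2}$. We write $\jp x=(1+|x|^2)^{1/2}$ and $L^2_s=\jp x^{-s}L^2$, and $\mathcal H^s$ denotes the Sobolev space. The $L^2$ norm is $\|\cdot\|$, and the pairing $(\cdot,\cdot)$ is linear in the first argument.

\begin{condition}\label{cond}
The functions $V_\pm$ and $A$ in (\ref{pot}) are real and of class $C^1$. They and their first derivatives are $O(\jp x^{-\rho})$ for some $\rho>1$.
\end{condition}

The following facts hold for every Hermitian $\V$ with $|\V|\le C\jp x^{-\rho}$, $\rho>1$; see Section 2 of \cite{NW} and the references there. The number $E$ is not an eigenvalue of $H$. The limits $R^\pm=(H-E\mp i0)^{-1}$ and $R_0^\pm=(H_0-E\mp i0)^{-1}$ map $L^2_s$ into $\jp x^{s}\mathcal H^1$ for $s>1/2$, and $R^\pm=R_0^\pm(I-\V R^\pm)$. The scattering matrix depends continuously on $E$ and equals
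\begin{equation}\label{stat}
S(E)=I-2\pi i\,\Gamma_0(\V-\V R^+\V)\Gamma_0^*,
\end{equation}
where
\[
(\Gamma_0F)(\omega)=(|E|k)^{1/2}P_\omega\hat F(k\omega),\qquad P_\omega=\frac{E+k\alpha\cdot\omega+m\beta}{2E},\qquad \omega\in\mathbb S^2 .
\]
It is unchanged if $A$ is replaced by $A+\nabla\chi$, where $\chi\in C^1$ is real, tends to zero at infinity, and $\nabla\chi=O(\jp x^{-\rho})$. Indeed, $H$ becomes $e^{-i\chi}He^{i\chi}$, and $e^{i\chi}-1$ is compact from $\mathcal H^1$ to $L^2$.

The averaged scattering solutions are $\psi_{\pm,f}=(I-R^\pm\V)\Gamma_0^*f$, $f\in L^2(\mathbb S^2;\mathbb C^4)$. For two potentials, (\ref{stat}) and the resolvent identity give
\begin{equation}\label{two}
\big((S_1(E)-S_2(E))f,f'\big)=-2\pi i\big((\V_1-\V_2)\psi^{(1)}_{+,f},\psi^{(2)}_{-,f'}\big).
\end{equation}

\begin{defin}
A function $w:[1,\infty)\to(0,\infty)$ is a rate if $w(r)/r$ is non-increasing and $r^{-a}w(r)\to\infty$ for every $a<1$. A rate is quasi-analytic if (\ref{QA}) holds.
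\end{defin}

For example, rates equal for large $r$ to $cr$, $cr/\log r$ or $cr/(\log r\log\log r)$ are quasi-analytic. The rate $r/(\log r)^{1+\varepsilon}$ is not. We need a smooth minorant of $w$.

\begin{lemma}\label{reg}
Let $w$ be a quasi-analytic rate, $0<\delta<1/10$ and $M\ge1$. There is a bounded $p\in C^\infty([0,\infty))$ with
\begin{equation}\label{p}
p(s)\ge Me^{-s/3},\qquad |p^{(j)}|\le\tfrac12\delta^2p\quad(1\le j\le4),\qquad\int_0^\infty p\,ds=\infty,
\end{equation}
such that $h(s):=2\delta^{-1}p(s)e^s$ satisfies $3h(s)\le w(e^s)$ for large $s$.
\end{lemma}

\begin{proof}
The function $P(s)=e^{-s}w(e^s)$ is non-increasing, $\int_0^\infty P=\infty$, and $1/P$ grows more slowly than any exponential. For small $\varepsilon>0$ define
\[
\frac1{p_0(s)}=\int_0^\infty\frac{dt}{P(t)\cosh\varepsilon(s-t)} .
\]
Differentiation gives $|p_0^{(j)}|\le C\varepsilon p_0$ for $1\le j\le 4$. Keeping only $t\ge s$ in the integral, we get $p_0\le C_\varepsilon P$. Splitting it at $t=2s$, we get $p_0(s)\ge c_\varepsilon P(2s)$, so that $\int p_0=\infty$. Take $p=Me^{-\varepsilon s}+cp_0$, with first $\varepsilon$ and then $c>0$ small.
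\end{proof}

Note that $h/2\le h^{(j)}\le2h$ for $j\le4$, and $2e^{2s/3}\le h\le Ce^s$. We put
\begin{equation}\label{g}
g(x)=h(\log\jp x).
\end{equation}
Then $g$ increases with $|x|$, $g\ge\jp x^{2/3}$, and $3g(x)\le w(|x|)+C$ for $|x|\ge1$.

\section{Approximation of growing solutions by averaged scattering solutions.}

Theorem 8.1 of \cite{NW}, which follows \cite{We}, approximates solutions on a bounded domain. We need a global version. For exponentially decaying potentials such results are in \cite{UV,PSU}.

\begin{theorem}\label{dense}
Let $\V$ be Hermitian with $|\V|\le C\jp x^{-\rho}$, $\rho>1$, and let $g$ be given by (\ref{g}). Suppose that $(H-E)u=0$ and $e^{-g}u\in L^2$. Then, for either sign, $u$ is a limit of solutions $\psi_{\pm,f}$ in the norm $\|\jp x^{-1}e^{-g}\,\cdot\,\|$.
\end{theorem}

For $N\ge1$ define $h_N$ by $h_N(0)=h(0)$ and $h_N'=Nh'/(N+h')$, and let $g_N=h_N(\log\jp x)$. Then $h_N'\ge1/2$, $h_N''\ge0$ and $|h_N^{(4)}|\le Ch_N'$, uniformly in $N$. The functions $g_N$ are uniformly Lipschitz and increase to $g$, and each $e^{g_N}$ is polynomially bounded. The next estimate is a variant of those in Section 14.7 of \cite{Ho}.

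\begin{lemma}\label{rad}
If $v$ and $F=(H_0-E)v$ belong to $L^2_s$ for all $s$, then
\[
\|e^{g_N}v\|\le C\|\jp xe^{g_N}F\|+C\|v\|,
\]
with $C$ independent of $N$.
\end{lemma}

\begin{proof}
Let $u\in C_0^\infty(\{|x|>r_0\})$, $r=|x|=e^s$ and $U=e^{h_N(s)}r^{1/2}u$. Then
\[
e^{h_N}r^{5/2}(\Delta+k^2)u=\big(\partial_s^2+(h_N')^2-\tfrac14+\Delta_{\mathbb S^2}+k^2e^{2s}\big)U-(2h_N'\partial_s+h_N'')U .
\]
In $L^2(ds\,d\omega)$ the first operator on the right is symmetric and the second is antisymmetric. So the squared norm of the left side is at least the commutator term
\[
\iint\Big(4h_N''|\partial_sU|^2+\big(4(h_N')^2h_N''+4k^2h_N'e^{2s}-h_N^{(4)}\big)|U|^2\Big)ds\,d\omega .
\]
For $r_0$ large, independently of $N$, this is at least $k^2\iint e^{2s}|U|^2ds\,d\omega$. A cut-off and a density argument now give
\begin{equation}\label{rad2}
\|e^{g_N}u\|\le C\|\jp xe^{g_N}(\Delta+k^2)u\|+C\|u\|_{\mathcal H^1}
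\end{equation}
whenever $\jp x^su\in\mathcal H^2$ for all $s$.

Let $T=(\lambda^2-\Delta)^{-1}$. The operator $(H_0+E)T$ is a convolution whose kernel is bounded by $C(1+|x|^{-2})e^{-\lambda|x|}$. For a large fixed $\lambda$ it is therefore bounded in the norm $\|\jp xe^{g_N}\cdot\|$, uniformly in $N$. For $u=Tv$ we have
\[
-(\Delta+k^2)u=(H_0+E)TF,\qquad v=(\lambda^2+k^2)u+(H_0+E)TF .
\]
The Lemma follows from (\ref{rad2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Let $\jp xe^gF_0\in L^2$ and $(F_0,\psi_{\pm,f})=0$ for all $f$. We must show that $(F_0,u)=0$. Put $v=R^\mp F_0$ and $F=F_0-\V v$. Then $v=R_0^\mp F$, $\Gamma_0F=0$, and $F\in L^2_s$ for some $s>1/2$.

By Theorem 3.2 of \cite{Ag}, if a function in $\mathcal H^s$, $s>1/2$, has zero trace on $|\xi|=k$, then its quotient by $|\xi|^2-k^2$ lies in $\mathcal H^{s-1}\cap L^1_{\rm loc}$. We apply this to $(\alpha\cdot\xi+m\beta+E)\hat F$, cut off to a neighborhood of the sphere. Away from the sphere, $(\alpha\cdot\xi+m\beta-E)^{-1}$ preserves $\mathcal H^s$. Thus $v\in L^2_{s-1}$, and so $F\in L^2_{s+\rho-1}$. By iteration, $v$ and $F$ lie in every $L^2_s$.

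Since $\jp x|\V|\to0$, the contribution of $\V v$ in Lemma \ref{rad} can be absorbed. Letting $N\to\infty$, we get $e^gv\in L^2$. Take $\chi\in C_0^\infty$ equal to $1$ near $0$, and $\chi_n=\chi(\cdot/n)$. Then
\[
0=((H-E)\chi_nv,u)=(\chi_nF_0,u)+((\alpha\cdot D\chi_n)v,u)\longrightarrow(F_0,u).
\]
\end{proof}

\section{Complex geometrical optics solutions with slow growth at infinity.}

\subsection{Statement of the result.}

We consider two operators, acting on $\mathbb C^d$-valued functions,
\begin{equation}\label{L}
L_j=-\Delta-k^2+2A_j\cdot D+U_j,\qquad j=1,2 .
\end{equation}
Here $A_j$ is as in Condition \ref{cond}, and $U_j$ is a measurable matrix function with $|U_j|\le C\jp x^{-\rho}$. Let $\theta,\theta'\in\R^3$ be orthonormal, and put $\mu=\mu_1=\theta'-i\theta$ and $\mu_2=\bar\mu$.

\begin{theorem}\label{cgo}
Let $w$ be a quasi-analytic rate. Define $g$ by (\ref{g}), with $\delta$ small and $M$ large depending on $L_1$ and $L_2$. Let $b_j\in C^1(\R^3;\mathbb C^d)$ be bounded, have bounded gradients, and satisfy $\mu_j\cdot(D+A_j)b_j=0$. Then there are numbers $\tau_n\to\infty$ and solutions $v_{j,n}\in\mathcal H^2_{\rm loc}$ of $L_jv_{j,n}=0$, with $e^{-g}v_{j,n}\in L^2$ and $e^{-g}\nabla v_{j,n}\in L^2$, such that
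\begin{equation}\label{lim}
\lim_{n\to\infty}\tau_n^{-|\iota|-|\iota'|}\big(\mathcal ND^\iota v_{1,n},D^{\iota'}v_{2,n}\big)=\mu^{\iota+\iota'}(\mathcal Nb_1,b_2)
\end{equation}
for all multi-indices with $|\iota|,|\iota'|\le1$ and all measurable matrix functions with $|\mathcal N|\le Ce^{-2g}$.
\end{theorem}

We obtain these solutions from a Carleman estimate by duality, as in \cite{KSU,ST}. The new point is the choice of the weight.

\subsection{The weights.}

Let $p$ satisfy (\ref{p}). We call $\gamma\in C^\infty([0,\infty))$ an \emph{admissible slope} if
\begin{equation}\label{adm}
\gamma\ge p/\delta,\qquad|\gamma^{(j)}|\le\delta p\quad(1\le j\le4).
\end{equation}
Put $\kappa=\gamma(k^2+\gamma^2)^{-1/2}$. The derivatives of $\log\kappa$ of orders $1$ to $4$ are $O(\delta)$. Hence, for small $\delta$, the equation
\begin{equation}\label{s}
e^{2s}=1+\kappa(s)^2(x_1^2+x_2^2)+x_3^2
\end{equation}
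defines a smooth function $s(x)\ge0$. It satisfies $e^{s}\le\jp x$, and $s\to\infty$ as $|x|\to\infty$. Below, $p$, $\gamma$ and $\kappa$ are evaluated at $s(x)$. Our weights are
\begin{equation}\label{phi}
\varphi_\pm(x)=\pm\gamma x_3+pe^s .
\end{equation}
The level sets of $s$ are ellipsoids that flatten when the slope is small. This keeps the Carleman estimate valid for $\gamma\ll k$. We use the notation
\[
K=\operatorname{diag}(\kappa,\kappa,1),\qquad X=e^{-s}Kx,\qquad\eta=\kappa^2pe^{-s},\qquad\vartheta=4\eta\big(X_3^2-\tfrac12\big).
\]
Note that $|X|<1$.

\begin{lemma}\label{geom}
For small $\delta$ and $\varphi=\varphi_\pm$ we have, with absolute constants,
\begin{gather*}
\nabla\varphi=(0,0,\pm\gamma)+pKY,\quad|Y|\le2,\qquad
\varphi''=pe^{-s}K\big(I-X\otimes X+O(\delta)\big)K,\\
|\Delta^2\varphi|+|\Delta\vartheta|\le Cpe^{-3s}.
\end{gather*}
\end{lemma}

\begin{proof}
Fix $x_0$, mark the values at $x_0$ by the index $0$, and use the linear coordinates $y=e^{-s_0}K_0x$. Then $t=s-s_0$ solves
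\[
e^{2t}=e^{-2s_0}+\kappa_0^{-2}\kappa(s_0+t)^2(y_1^2+y_2^2)+y_3^2 .
\]
Let $N(y)=(e^{-2s_0}+|y|^2)^{1/2}$, so that $N(X_0)=1$. By implicit differentiation, the derivatives of $t$ of orders up to $4$ at $y=X_0$ differ from those of $\log N$ by $O(\delta)$. Now $\varphi=e^{s_0}(\pm\gamma_0y_3+p_0\Lambda)$, where
\[
\Lambda=\pm\frac{\gamma(s_0+t)-\gamma_0}{p_0}\,y_3+\frac{p(s_0+t)}{p_0}\,e^t .
\]
By (\ref{p}) and (\ref{adm}), the derivatives of $\Lambda$ of orders up to $4$ at $X_0$ are those of $N$, up to $O(\delta)$. These are bounded, and $\nabla N=X_0$, $N''=I-X_0\otimes X_0$ there. In the same way, the first two $y$-derivatives of $\vartheta/\eta_0$ are bounded at $X_0$. We return to the variable $x$ and use $\kappa\le1$.
\end{proof}

\subsection{The Carleman estimate.}

\begin{lemma}\label{carl}
Let $L=-\Delta-k^2+\sum_{j=1}^3c_j\partial_j+c_0$, where the matrices $c_j$, $0\le j\le3$, satisfy $|c_j|\le C_0\jp x^{-1}$. Suppose that $\delta\le\delta(k)$ and $M\ge M(k,C_0)$. Then, for every admissible slope, $\varphi=\varphi_\pm$ and $u\in C_0^\infty$,
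\[
\int\gamma^2pe^{-s}|u|^2dx\le8\|e^\varphi Le^{-\varphi}u\|^2 .
\]
\end{lemma}

\begin{proof}
Put $\Omega=k^2+|\nabla\varphi|^2$. By Lemma \ref{geom} and (\ref{adm}),
\begin{equation}\label{Om}
\Omega=(k^2+\gamma^2)(1+O(\delta)),\qquad\eta\Omega=\gamma^2pe^{-s}(1+O(\delta)).
\end{equation}
We have $e^\varphi(-\Delta-k^2)e^{-\varphi}=\mathcal A+\mathcal B$, where $\mathcal A=-\Delta-\Omega$ is symmetric and $\mathcal B=2\nabla\varphi\cdot\nabla+\Delta\varphi$ is antisymmetric. Computing the commutator, we get for scalar $u$
\begin{equation}\label{comm}
\|(\mathcal A+\mathcal B)u\|^2=\|\mathcal Au\|^2+\|\mathcal Bu\|^2+\int\Big(4\varphi''(\nabla u,\nabla\bar u)+\big(4\varphi''(\nabla\varphi,\nabla\varphi)-\Delta^2\varphi\big)|u|^2\Big)dx .
\end{equation}

Let $\xi\in\R^3$ and $z=K\xi$. Then $\nabla\varphi\cdot\xi=\pm\gamma z_3+pY\cdot z$, and
\begin{gather*}
z_3^2\le2\gamma^{-2}(\nabla\varphi\cdot\xi)^2+8\delta^2|z|^2,\qquad
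\kappa^2|\xi|^2\le|z|^2\le\kappa^2|\xi|^2+z_3^2,\\
|z|^2-(X\cdot z)^2\ge X_3^2|z|^2-3|z||z_3|\ge\big(X_3^2-\tfrac1{32}\big)|z|^2-72z_3^2 .
\end{gather*}
For small $\delta$ these inequalities and Lemma \ref{geom} give
\begin{equation}\label{H1}
4\varphi''(\xi,\xi)\ge4\eta\big(X_3^2-\tfrac18\big)|\xi|^2-\lambda(\nabla\varphi\cdot\xi)^2=\big(\tfrac32\eta+\vartheta\big)|\xi|^2-\lambda(\nabla\varphi\cdot\xi)^2,
\end{equation}
where $\lambda=Cpe^{-s}\gamma^{-2}\le C\delta^2/(pe^s)\le1$. Moreover $K\nabla\varphi=\gamma((0,0,\pm1)+O(\delta))$. Hence, by (\ref{Om}),
\begin{equation}\label{H2}
4\varphi''(\nabla\varphi,\nabla\varphi)\ge4\eta\Omega\big(\tfrac78-X_3^2\big)=\big(\tfrac32\eta-\vartheta\big)\Omega .
\end{equation}
The terms containing $\vartheta$ and $\lambda$ are controlled by $\mathcal A$ and $\mathcal B$:
\begin{gather*}
\int\vartheta(|\nabla u|^2-\Omega|u|^2)dx=\re(\mathcal Au,\vartheta u)+\tfrac12\int\Delta\vartheta\,|u|^2dx\ge-\|\mathcal Au\|^2-\int(\vartheta^2+|\Delta\vartheta|)|u|^2dx,\\
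\int\lambda|\nabla\varphi\cdot\nabla u|^2dx\le\|\mathcal Bu\|^2+\int\lambda|\Delta\varphi|^2|u|^2dx .
\end{gather*}
Since $\gamma e^s\ge1/\delta$, the errors satisfy
\[
|\Delta^2\varphi|+|\Delta\vartheta|+\lambda|\Delta\varphi|^2\le Cpe^{-3s}\le C\delta^2\eta\Omega,\qquad
\vartheta^2\le4\eta^2\le4\delta\gamma\eta\le Ck^{-1}\delta\,\eta\Omega .
\]
We insert (\ref{H1}), for the real and imaginary parts of $\nabla u$, and (\ref{H2}) in (\ref{comm}). For $\delta\le\delta(k)$ we obtain
\begin{equation}\label{free}
\|(\mathcal A+\mathcal B)u\|^2\ge\int\eta(|\nabla u|^2+\Omega|u|^2)dx .
\end{equation}
Summation over the components extends this to vector functions.

The remaining terms of $e^\varphi Le^{-\varphi}u$ have squared modulus at most $C(k,C_0)e^{-2s}(|\nabla u|^2+\Omega|u|^2)$. On the other hand,
\[
\eta e^{2s}=\kappa^2pe^s\ge c(k)\min(p,p^3)e^s\ge c(k)M .
\]
For large $M$, the norm of these terms is thus at most $\frac12\|(\mathcal A+\mathcal B)u\|$. The Lemma follows from (\ref{free}) and (\ref{Om}).
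\end{proof}

\subsection{Proof of Theorem \ref{cgo}.}

We choose coordinates with $\theta\cdot x=x_3$, and fix $\delta$ and $M$ so that Lemma \ref{carl} applies to $L_1^*$ and $L_2^*$. Take $b_{j,n}\in C_0^\infty$ with
\[
\|\jp x^{-2}(b_{j,n}-b_j)\|+\|\jp x^{-2}\nabla(b_{j,n}-b_j)\|\to0,
\]
and $s_n$ such that $\jp x\le e^{s_n}$ on their supports. Then choose
\[
\tau_n\ge k+\delta^{-1}\sup p+n\big(1+\|b_{1,n}\|_{\mathcal H^2}+\|b_{2,n}\|_{\mathcal H^2}\big).
\]
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. We define
\[
\gamma(s)=\frac{p(s)}\delta+\Big(\tau_n-\frac{p(s)}\delta\Big)\chi\Big(\varepsilon_n\int_{s_n}^sp(t)\,dt\Big).
\]
For $1\le j\le4$ we have $|\gamma^{(j)}|\le\frac12\delta p+C\varepsilon_n\tau_np$. So $\gamma$ is admissible if $\varepsilon_n>0$ is small. Also $\gamma\le\tau_n$, with equality on $[0,s_n]$. Finally, $\gamma=p/\delta$ for large $s$, because $\int p=\infty$. This is the only place where (\ref{QA}) is used. It follows that the weights $\varphi_1=\varphi_+$ and $\varphi_2=\varphi_-$ satisfy
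\begin{equation}\label{sum}
\varphi_j\le g+C_n,\qquad\varphi_1+\varphi_2=2pe^s\le g .
\end{equation}

We omit the index $j$ for the moment, write $\tau=\tau_n$, and put
\[
F=-e^{-\varphi}L(e^{i\tau\mu\cdot x}b_n)=-e^{-\varphi+i\tau\mu\cdot x}\big(2\tau\mu\cdot(D+A)b_n+Lb_n\big).
\]
On the support of $b_n$ we have $\gamma=\tau$, $\kappa\ge1/2$ and $e^s\ge\jp x/2$. There $|e^{-\varphi+i\tau\mu\cdot x}|=\exp(-pe^s)$, and by (\ref{p})
\[
\big(1+(e^s/p)^{1/2}\big)\exp(-pe^s)\le C\jp x^{-2},
\]
uniformly in $n$. Lemma \ref{carl} for $L^*$ and the Hahn--Banach theorem give $\varrho\in L^2$ with $e^{-\varphi}Le^\varphi\varrho=F$ and $\|\varrho\|\le C\|\gamma^{-1}(e^s/p)^{1/2}F\|$. Hence
\[
\|\varrho\|+\tau^{-1}\|F\|\le C\|\jp x^{-2}\mu\cdot(D+A)b_n\|+C\tau^{-1}\|b_n\|_{\mathcal H^2}\to0 .
\]
The equation for $\varrho$ has the form $-\Delta\varrho=F+O(\tau)\cdot\nabla\varrho+O(\tau^2)\varrho$, with a Lipschitz coefficient in front of $\nabla\varrho$. Therefore $\varrho\in\mathcal H^2$. Pairing the equation with $\varrho$ gives $\|\nabla\varrho\|\le C(\tau\|\varrho\|+\tau^{-1}\|F\|)=o(\tau)$.

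The function $v_{j,n}=e^{i\tau\mu_j\cdot x}b_{j,n}+e^{\varphi_j}\varrho_j$ solves $L_jv_{j,n}=0$. For $|\iota|\le1$,
\[
\tau^{-|\iota|}D^\iota v_{j,n}=\mu_j^\iota e^{i\tau\mu_j\cdot x}b_{j,n}+e^{\varphi_j}\varrho_{j,\iota},\qquad\|\varrho_{j,\iota}\|\to0 .
\]
The first inequality in (\ref{sum}) gives the asserted growth. By the second, $e^{\varphi_1+\varphi_2}\mathcal N$ is uniformly bounded. The functions $e^{-\varphi_j+i\tau\mu_j\cdot x}b_{j,n}$ are bounded in $L^2$. So the remainders do not contribute to the limit (\ref{lim}). In the product of the main terms the exponentials cancel, and $(\mathcal Nb_{1,n},b_{2,n})\to(\mathcal Nb_1,b_2)$. This proves the Theorem.

\section{Uniqueness at fixed energy.}

\begin{theorem}\label{main}
Let $\V_1$ and $\V_2$ satisfy Condition \ref{cond}, and suppose that (\ref{diff}) holds with a quasi-analytic rate $w$. If $S_1(E)=S_2(E)$ for one $E$ with $|E|>m$, then $V_\pm^{(1)}=V_\pm^{(2)}$ and $B_1=B_2$ on $\R^3$.
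\end{theorem}

\begin{proof}
\emph{Step 1. Reduction to second order.} For $Q=\operatorname{diag}(q_+I_2,q_-I_2)$ we write $Q^\sharp=\operatorname{diag}(q_-I_2,q_+I_2)$, so that $\alpha_lQ=Q^\sharp\alpha_l$. We have $H_j-E=\alpha\cdot(D+A_j)+Q_j$, where $Q_j$ has the entries $V^{(j)}_\pm\pm m-E$. The operator
\[
L_j=(H_j-E)\big(\alpha\cdot(D+A_j)-Q_j^\sharp\big)=\big(\alpha\cdot(D+A_j)\big)^2-\alpha\cdot(DQ_j^\sharp)-Q_jQ_j^\sharp
\]
is of the form (\ref{L}). We fix $g$ as in Theorem \ref{cgo}. The solutions of that Theorem give solutions
\begin{equation}\label{u}
u_{j,n}=\tau_n^{-1}\big(\alpha\cdot(D+A_j)-Q_j^\sharp\big)v_{j,n}\in e^gL^2
\end{equation}
of $(H_j-E)u=0$.

\emph{Step 2. The integral identity.} For $x\ne0$ let $\chi_0(x)=-\int_1^\infty x\cdot(A_1-A_2)(tx)\,dt$. The identity $\nabla(x\cdot A(tx))=\partial_t(tA(tx))+t\,x\times B(tx)$ shows that $\chi_0$ is $C^1$ and
\[
A_1-A_2-\nabla\chi_0=\int_1^\infty t\,x\times(B_1-B_2)(tx)\,dt .
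\]
Let $\chi\in C^1(\R^3)$ be real and equal to $\chi_0$ for $|x|\ge1$. Put $a=A_1-A_2-\nabla\chi$ and $Q=Q_1-Q_2$. Integrating (\ref{diff}) along rays, we get
\[
|a|+|Q|+|\nabla Q|\le C\jp x^{-2}e^{-2g}.
\]
We apply (\ref{two}) and Theorem \ref{dense} to $H_1$ and $e^{-i\chi}H_2e^{i\chi}$. This yields
\begin{equation}\label{id}
\big(e^{i\chi}(\alpha\cdot a+Q)u_1,u_2\big)=0\quad\text{whenever }(H_j-E)u_j=0,\ e^{-g}u_j\in L^2 .
\end{equation}

\emph{Step 3. The magnetic field.} Let $\xi\neq0$, and take $\theta,\theta'$ orthogonal to $\xi$. On the planes orthogonal to $\xi$, $\mu\cdot\nabla$ is a Cauchy--Riemann operator. The Cauchy transforms
\[
\Phi_j(x)=-\frac1{2\pi}\int_{\R^2}\frac{\mu\cdot A_j(x-y_1\theta'-y_2\theta)}{y_1-iy_2}\,dy
\]
are $C^1$, have bounded gradients, tend to zero at infinity, and satisfy $\mu\cdot(\nabla\Phi_j+A_j)=0$. So Theorem \ref{cgo} applies to
\[
b_1=e^{-i\xi\cdot x+i\Phi_1}c_1,\qquad b_2=e^{i\overline{\Phi_2}}c_2,\qquad c_1,c_2\in\mathbb C^4 .
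\]
We insert (\ref{u}) in (\ref{id}) and use (\ref{lim}). Since $(\alpha\cdot\mu)(\alpha\cdot a+Q)(\alpha\cdot\mu)=2(\mu\cdot a)\,\alpha\cdot\mu$, we obtain
\[
\int e^{-i\xi\cdot x}e^{i\Phi}\mu\cdot a\,dx=0,\qquad\Phi=\Phi_1-\Phi_2+\chi .
\]
The factor $e^{i\Phi}$ is removed by an argument of Eskin and Ralston \cite{ER}. On each plane orthogonal to $\xi$ we have $\mu\cdot\nabla\Phi=-\mu\cdot a$ and $\Phi\to0$. By Liouville's theorem $\Phi$ is the Cauchy transform of a rapidly decreasing function, so $\Phi=O(|x|^{-1})$ on that plane. Hence, by Green's formula,
\[
(e^{i\Phi}-1)\mu\cdot a=i\mu\cdot\nabla(e^{i\Phi}-1-i\Phi)
\]
has zero integral over the plane. Therefore $\mu\cdot\hat a(\xi)=0$. The same is true with $-\theta$ in place of $\theta$, so $\xi\times\hat a(\xi)=0$. This proves that $B_1=B_2$.

\emph{Step 4. The electric potentials.} Now $\chi_0$ extends to a $C^2$ function on $\R^3$ with $\nabla\chi_0=A_1-A_2$. By gauge invariance we may assume from the start that $A_2=A_1$. Then $\chi=0$, $a=0$ and $\Phi_1=\Phi_2$. In $(Qu_{1,n},u_{2,n})=0$ we move the operator in the definition of $u_{2,n}$ to the other side and use the equation for $u_{1,n}$. The decay of $Q$ and $\nabla Q$ justifies the integration by parts. We get
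\[
(\mathcal Nu_{1,n},v_{2,n})=0,\qquad\mathcal N=\alpha\cdot(DQ)-Q^\sharp Q_1-Q_2^\sharp Q .
\]
By (\ref{lim}), $\hat{\mathcal N}(\xi)\,\alpha\cdot\mu=0$. The diagonal blocks of this matrix are the Fourier transforms of $V^{(1)}_\mp-V^{(2)}_\mp$, multiplied by $(\sigma\cdot\xi)(\sigma\cdot\mu)\ne0$. Hence $V^{(1)}_\pm=V^{(2)}_\pm$.
\end{proof}

Let now $V_+=V_-=V$. We say that $(V,B)$ has a homogeneous expansion if $V$ and $B$ are smooth, $\operatorname{div}B=0$, and $V\simeq\sum_l V_{(l)}$, $B\simeq\sum_l B_{(l)}$ at infinity. Here $V_{(l)}$ and $B_{(l)}$ are smooth for $x\neq0$ and homogeneous of orders $-\rho_l$ and $-\rho_l-1$, where $1<\rho_1<\rho_2<\cdots\to\infty$, and the expansions may be differentiated any number of times. It is shown in \cite{NW} (Section 2 and Theorem 7.11) that $B$ then has a magnetic potential satisfying Condition \ref{cond}, and that $S(E)$ determines every $V_{(l)}$ and $B_{(l)}$.

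\begin{corollary}\label{hom}
The matrix $S(E)$ determines $(V,B)$ among all pairs with a homogeneous expansion such that, for some $C$ and $r_0$,
\[
\Big|(\nabla V,B)-\sum_{\rho_l+1<N}(\nabla V_{(l)},B_{(l)})\Big|\le\Big(\frac{CN\log N}{|x|}\Big)^N,\qquad|x|\ge r_0,\quad N=2,3,\dots
\]
\end{corollary}

\begin{proof}
Two such pairs with the same $S(E)$ have the same expansion. Take for $N$ the integer part of $|x|/(eC\log|x|)$. Then (\ref{diff}) holds with $w(r)=cr/\log(e+r)$.
\end{proof}

For the Schr\"odinger equation no derivatives are needed.

\begin{theorem}\label{schr}
Let $q_1,q_2$ be real measurable functions on $\R^3$ with $|q_j|\le C\jp x^{-\rho}$, $\rho>1$. Suppose that $q_1-q_2=O(e^{-w(|x|)})$ with a quasi-analytic rate $w$. If the operators $-\Delta+q_j$ have the same scattering matrix at one energy $k^2>0$, then $q_1=q_2$ almost everywhere.
\end{theorem}

\begin{proof}
The facts of Section 2, including (\ref{two}), hold for $-\Delta+q$, with $\Gamma_0F$ a constant multiple of $\hat F(k\omega)$ (\cite{Ag}, \cite[Chapter XIV]{Ho}). The proofs of Section 3 apply with $H_0-E$ replaced by $-\Delta-k^2$ and the factor $H_0+E$ replaced by $1$. Hence $((q_1-q_2)v_1,v_2)=0$ for all solutions $v_j\in e^gL^2$ of $(-\Delta+q_j-k^2)v_j=0$. Theorem \ref{cgo}, with $b_1=e^{-i\xi\cdot x}$ and $b_2=1$, shows that the Fourier transform of $q_1-q_2$ vanishes.
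\end{proof}

\section{Transparent potentials.}

\subsection{Statement of the results.}

\begin{theorem}\label{transp}
Let $w>0$ be such that $w(r)/r$ is non-increasing and $\int_1^\infty w(r)r^{-2}dr<\infty$. Let $|E|>m$ and $k^2=E^2-m^2$. There is a real radial $q\not\equiv0$ in the Schwartz class of $\R^3$, all of whose derivatives, including $q$ itself, are $O(e^{-w(|x|)})$, such that:

(i) the scattering matrix of $-\Delta+q$ at the energy $k^2$ is the identity;

(ii) the potential (\ref{pot}) with $V_+=q/(E+m)$, $V_-=0$ and $A=0$ has $S(E)=I$.
\end{theorem}

Comparing this potential with the zero potential, we obtain the following.

\begin{corollary}
Let $w$ be a rate, and fix the energy. The conclusion of Theorem \ref{main} holds for all pairs satisfying Condition \ref{cond}, (\ref{diff}) and $S_1(E)=S_2(E)$ if and only if $w$ is quasi-analytic. The same equivalence holds for Theorem \ref{schr}.
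\end{corollary}

We use Regge's complex angular momentum (see \cite{DN}) and the dressing argument of Zakharov and Shabat \cite{ZS}. The main task is to choose data that give both fast decay at infinity and smoothness at the origin.

By scaling we may assume that $k=1$. We extend $w$ by $w(t)=w(1)t$ for $t<1$, and put
\[
W(r)=32\int_0^r\big(t^{-1}w(t)+t^{-1/2}\big)dt .
\]
This function is increasing, concave and subadditive, and
\begin{equation}\label{W}
\int_1^\infty W(r)r^{-2}dr<\infty,\qquad\tfrac12W(r/16)\ge w(r)+\sqrt r .
\end{equation}
For $\nu\in\mathbb C$ we write $\cc=\cos(\frac{\pi\nu}2-\frac\pi4)$ and $\sn=\sin(\frac{\pi\nu}2-\frac\pi4)$. Then
\begin{equation}\label{cs}
\cc(-\nu)=-\sn(\nu),\qquad\sn(-\nu)=-\cc(\nu),\qquad\sn/\cc-\cc/\sn=2\tan\pi\nu .
\end{equation}
Vertical lines are oriented upwards.

\subsection{The spectral data.}

\begin{lemma}\label{data}
For every small $\varepsilon>0$ there are functions $R$, $l_1$, $l_2$, real for real $\nu$, with the following properties.

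(a) $R$ is even and entire, and $R=O(e^{-W(|\im\nu|)})$ in every vertical strip.

(b) For $\re\nu\ge-1/8$, $l_j$ is holomorphic and $O(\jp\nu^{-1})$, and $\nu l_j(\nu)$ has a limit as $\nu\to+\infty$.

(c) On $i\R$, $e^{l_2(\nu)+l_1(-\nu)}=1-\frac\sn\cc R$ and $e^{l_1(\nu)+l_2(-\nu)}=1-\frac\cc\sn R$.

(d) The function $l=l_1-l_2$ is not identically zero, and, with $C$ independent of $\varepsilon$,
\begin{equation}\label{l}
|l(\nu)|\le C\varepsilon e^{-\re\nu/4-W(|\nu|)},\qquad\re\nu\ge-1/8 .
\end{equation}
\end{lemma}

\begin{proof}
We define $\check f$ by $f(\nu)=\int_\R\check f(t)e^{-\nu t}dt$, $\nu\in i\R$. We begin with Ingham's product \cite{In}. Let $2W(r_j)=j$ and $a_j=e/r_j$. By (\ref{W}), $\sum_{j\ge j_0}a_j\le1/8$ for some $j_0$. Since $|\sinh z/z|\le e^{|\re z|}\min(1,|z|^{-1})$,
\begin{equation}\label{Psi}
\Psi(\nu):=\prod_{j\ge j_0}\frac{\sinh a_j\nu}{a_j\nu}\qquad\text{satisfies}\qquad|\Psi(\nu)|\le Ce^{|\re\nu|/8-2W(|\nu|)} .
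\end{equation}
The function $\check\Psi$ is even, has integral $1$, and is supported in $[-\frac18,\frac18]$.

Let $\mathcal X$ be the real Banach space of continuous odd functions $f:i\R\to i\R$ with finite norm $\|f\|_{\mathcal X}=\sup e^{W(|\nu|)}|f(\nu)|$. Define $\mathcal Cf$ by multiplying $\check f$ by $\check\Psi*1_{[-2,2]}$, which equals $1$ on $[-\frac32,\frac32]$. Thus $\mathcal Cf$ is a constant multiple of the convolution of $f$ with $\Psi(\nu)\nu^{-1}\sinh2\nu$. It is odd and entire. By (\ref{Psi}) and subadditivity,
\[
f^\circ:=\cot(\pi\nu)\,\mathcal Cf
\]
is holomorphic and bounded by $C\|f\|_{\mathcal X}e^{-W(|\im\nu|)}$ for $|\re\nu|\le1/2$. By Cauchy's estimate its derivative obeys the same bound on $i\R$. For $\lambda\geq1$ put
\[
R_f(\nu)=\frac\lambda{\sqrt\pi}\int_\R e^{\lambda^2(\nu-iy)^2}f^\circ(iy)\,dy .
\]
This function satisfies (a), is real on both axes, and $|R_f-f^\circ|\le C\lambda^{-1}\|f\|_{\mathcal X}e^{-W(|\nu|)}$ on $i\R$. As $|\tan\pi\nu|\le1$ there, we can fix $\lambda$ so that $f\mapsto\tan(\pi\nu)R_f-\mathcal Cf$ has norm at most $1/4$ in $\mathcal X$.

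The quotients $\sn/\cc$ and $\cc/\sn$ are bounded for $|\re\nu|\le1/4$, and they are complex conjugate on $i\R$. For small $f$ let
\[
\Lambda_1=\log\big(1-\tfrac\cc\sn R_f\big),\qquad\Lambda_2=\log\big(1-\tfrac\sn\cc R_f\big),\qquad G_f=\tfrac12(\Lambda_1-\Lambda_2).
\]
By (\ref{cs}), $\Lambda_1(\nu)=\Lambda_2(-\nu)$, $G_f\in\mathcal X$, and $G_f-\tan(\pi\nu)R_f$ is a power series in $R_f$ that starts with the quadratic term. Let $f_0=\varepsilon\Psi(\nu)\sinh(5\nu/4)$. For small $\varepsilon$ the contraction principle gives a solution of
\[
f=f_0+\mathcal Cf-G_f,\qquad\|f\|_{\mathcal X}\le2\|f_0\|_{\mathcal X}.
\]
Put $R=R_f$ and $G=G_f$. Then $\check G=\check f_0$ on $[-\frac32,\frac32]$, and $\check f_0$ is supported in $\frac98\le|t|\le\frac{11}8$. Thus $G\not\equiv0$, and $\check G=0$ on $[-1,1]$.

We now define
\[
l_j(\nu)=\frac1{2\pi i}\int_{\re z=-1/4}\frac{\Lambda_j(z)}{\nu-z}\,dz .
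\]
Property (b) follows from the decay of $\Lambda_j$, and (c) is Cauchy's formula in the strip $|\re z|\le 1/4$. In particular $l(\nu)-l(-\nu)=2G$, so $l\not\equiv0$. The kernel $1/\nu$ is the transform of the Heaviside function. The function $e^{-\nu/2}\Psi(\nu)/\nu$ is the transform of a function that differs from it only on $[0,\frac58]$, where $\check G=0$. Hence
\[
l(\nu)=\frac1{\pi i}\int_{\re z=-1/4}G(z)\,\frac{e^{-(\nu-z)/2}\Psi(\nu-z)}{\nu-z}\,dz .
\]
On this line $|G|\le C\varepsilon e^{-W(|z|)}$. So (\ref{Psi}) and subadditivity give (\ref{l}).
\end{proof}

\subsection{A Riemann--Hilbert problem.}

From now on a prime means $r\partial_r$. Let $e_1,e_2$ be the solutions of Bessel's equation $u''=(\nu^2-r^2)u$ with $\sqrt r\,e_1=\sin r+o(1)$ and $\sqrt r\,e_2=\cos r+o(1)$ at infinity. They are even entire functions of $\nu$, real for real $\nu$, and $e_1'e_2-e_1e_2'=1$. The asymptotics of the Bessel functions give
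\begin{equation}\label{J}
\sqrt{\pi/2}\,J_\nu=\cc e_1-\sn e_2,\qquad\sqrt{\pi/2}\,J_{-\nu}=-\sn e_1+\cc e_2 .
\end{equation}

\begin{lemma}\label{bes}
For $\nu=iy\in i\R$ and $r>0$,
\[
|e_j|\le\frac{C\jp y\jp r^{-1/2}}{|y|+\min(r,1)},\qquad|e_j'|\le C\jp y\jp r^{1/2}.
\]
For $r\ge1$, $\re\nu\ge0$ and $|\nu|\le r/16$, we have $|e_j|^2+|e_j'|^2\le Cre^{\re\nu/4}$.
\end{lemma}

\begin{proof}
The function $f=\sqrt r\,e_j$ solves $\partial_r^2f+af=0$, where $a=1-(\nu^2-\frac14)r^{-2}$. If $\nu=iy$, then $|f|^2+|\partial_rf|^2/a$ increases to $1$. This gives the first two bounds for $r\ge1$. For $r\le1$ they follow because $|e_j'|^2+(y^2+r^2)|e_j|^2$ is increasing.

In the last case $\frac12\le\re a\le2$ on $[r,\infty)$. There $\mathcal E=|\partial_rf|^2+\re a\,|f|^2$ satisfies $|\partial_r\mathcal E|\le2(|\partial_ra|+|\im a|)\mathcal E$. Integration from infinity gives $\mathcal E\le C\exp(2|\im(\nu^2)|/r)\le Ce^{\re\nu/4}$.
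\end{proof}

The matrix
\[
\Sigma=\begin{pmatrix}-(e_1e_2)'&2e_1e_2\\-2e_1'e_2'&(e_1e_2)'\end{pmatrix}
\]
is even in $\nu$. It has the eigenvectors $(e_1,e_1')^T$ and $(e_2,e_2')^T$, with eigenvalues $1$ and $-1$. Let $\mathbb H$ be the Hardy space $H^2$ of the half-plane $\re\nu>0$. Its elements are $O((\re\nu)^{-1/2})$, and the orthogonal projection of $L^2(i\R)$ onto it is $\Pi f(\nu)=\frac1{2\pi}\int f(iy)(\nu-iy)^{-1}dy$. For each $r>0$ we look for a row vector $Z=(Z_1,Z_2)$ such that
\begin{equation}\label{RH}
Z_1-1\in\mathbb H,\qquad\nu Z_2\in\mathbb H,\qquad Ze^{l\Sigma/2}\ \text{ is even on }i\R .
\end{equation}
We write $Z[u]=Z_1u+Z_2u'$. The last condition says that
\[
\tilde e_1=e^{l/2}Z[e_1]\qquad\text{and}\qquad\tilde e_2=e^{-l/2}Z[e_2]
\]
are even on $i\R$.

\begin{lemma}\label{dress}
If $\varepsilon$ is small, then (\ref{RH}) has a unique solution for every $r>0$. The vector $\mathbf z=(Z_1-1,\jp r\nu Z_2)$ is a bounded smooth function of $r$ with values in $\mathbb H\times\mathbb H$, and its derivatives are polynomially bounded for $r\ge1$. There is a real smooth function $b(r)$ such that
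\begin{equation}\label{more}
Z_2,\quad\nu(Z_1-1),\quad\nu^2Z_2-b
\end{equation}
are smooth functions of $r$ with values in $\mathbb H$. If $u$ solves Bessel's equation, then $\psi=Z[u]$ solves
\begin{equation}\label{ode}
\psi''=(\nu^2-r^2+r^2q)\psi,\qquad q:=2b'/r^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $T=\tanh\frac14(l(\nu)-l(-\nu))$. This function is odd, and $|T(iy)|\le C\varepsilon|y|e^{-W(|y|)}$ by (\ref{l}). Since $\Sigma^2=I$, the evenness condition is equivalent to
\[
Z(\nu)-Z(-\nu)=Y(\nu),\qquad Y:=-(Z(\nu)+Z(-\nu))\,T\,\Sigma .
\]
The vector $Y$ is odd for every $Z$. Reflection exchanges $\mathbb H$ with its orthogonal complement. So (\ref{RH}) is equivalent to the affine equation
\[
\mathbf z=\Pi(Y_1,\jp r\nu Y_2).
\]
Its coefficients are $T\Sigma_{11}$, $T\Sigma_{22}$, $\jp r\nu T\Sigma_{12}$ and $T\Sigma_{21}/(\jp r\nu)$. By Lemma \ref{bes} they are bounded by $C\varepsilon\jp y^2e^{-W(|y|)}$, uniformly in $r>0$. Hence the equation is solved by a Neumann series. For $r\ge r_0>0$, Lemma \ref{bes} and Bessel's equation bound $\Sigma$ and each of its $r$-derivatives by a power of $\jp r\jp y$. This gives the assertions on $\mathbf z$. It also shows that $\nu^jY$ is smooth in $r$ with values in $L^2(i\R)$, for every $j\ge0$.

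We have $\nu\Pi f=\Pi(\nu f)+\frac1{2\pi}\int f\,dy$. Since $Y$ is odd, this gives
\begin{equation}\label{b}
Z-(1,0)=\Pi Y,\quad\nu(Z_1-1)=\Pi(\nu Y_1),\quad\nu^2Z_2-b=\Pi(\nu^2Y_2),\quad b:=\frac1{2\pi i}\int_{i\R}\nu Y_2\,d\nu .
\end{equation}
This proves (\ref{more}). By uniqueness $\overline{Z(\bar\nu)}=Z(\nu)$, so $b$ is real.

For a solution $u$ of Bessel's equation, $Z[u]''-(\nu^2-r^2+2b')Z[u]=Z^\flat[u]$, where
\[
Z_1^\flat=Z_1''+2(\nu^2-r^2)Z_2'-2r^2Z_2-2b'Z_1,\qquad Z_2^\flat=2Z_1'+Z_2''-2b'Z_2 .
\]
By (\ref{more}), $Z_1^\flat$ and $\nu Z_2^\flat$ lie in $\mathbb H$. The differential operator is even in $\nu$, so $Z^\flat$ inherits the evenness condition. Thus $Z^\flat$ solves the homogeneous problem, and $Z^\flat=0$.
\end{proof}

We fix such an $\varepsilon$.

\subsection{Behavior at infinity.}

\begin{lemma}\label{inf}
As $r\to\infty$, $q$ and all its derivatives are $O(e^{-w(r)-\sqrt r/2})$. For each fixed $\nu>0$, $\tilde e_j-e_j=O(r^{-N})$ for all $N$.
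\end{lemma}

\begin{proof}
The vector $\Xi=Z(e^{l\Sigma/2}-I)$ is holomorphic for $\re\nu>0$, and $Y(\nu)=\Xi(-\nu)-\Xi(\nu)$ by (\ref{RH}). So (\ref{b}) becomes
\[
b=-\frac1{\pi i}\int_{i\R}z\,\Xi_2(z)\,dz,\qquad Z(\nu)-(1,0)=-\frac1{\pi i}\int_{i\R}\frac{z\,\Xi(z)}{\nu^2-z^2}\,dz .
\]
Let $\mathcal L_r$ be $i\R$ with the segment $|z|\le r/16$ replaced by the right half of the circle $|z|=r/16$. We deform $i\R$ into $\mathcal L_r$. For $r$ large the second integral acquires a residue at $z=\nu$, and we get
\[
b=-\frac1{\pi i}\int_{\mathcal L_r}z\,\Xi_2(z)\,dz,\qquad Ze^{l\Sigma/2}-(1,0)=-\frac1{\pi i}\int_{\mathcal L_r}\frac{z\,\Xi(z)}{\nu^2-z^2}\,dz .
\]
We have $e^{l\Sigma/2}=\cosh(l/2)+\sinh(l/2)\Sigma$. On the half-circle, the factor $e^{-\re z/4}$ in (\ref{l}) cancels the growth allowed by Lemma \ref{bes}. Hence $|\Xi|\le C|Z||z|^Ce^{-W(|z|)}$ on $\mathcal L_r$. On the rays $Z-(1,0)$ is bounded in $L^2$. On the half-circle $|Z|\le1+C(\re z)^{-1/2}$, which is integrable. So both integrals are $O(r^Ce^{-W(r/16)/2})$. Differentiating in $r$ before the deformation changes only the constants. We conclude by (\ref{W}).
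\end{proof}

\subsection{Smoothness at the origin.}

\begin{lemma}\label{zero}
The function $b$ is a $C^\infty$ function of $t=r^2/4\in[0,\infty)$. Consequently $q=db/dt$ is smooth on $\R^3$.
\end{lemma}

\begin{proof}
Put $\Theta=e^{(l_1+l_2)/2}$. By (\ref{J}),
\begin{align*}
\phi(\nu)&:=\sqrt{\pi/2}\,\Theta Z[J_\nu]=\cc e^{l_2}\tilde e_1-\sn e^{l_1}\tilde e_2,\\
\phi^*(\nu)&:=\sqrt{\pi/2}\,\Theta Z[J_{-\nu}]=-\sn e^{l_2}\tilde e_1+\cc e^{l_1}\tilde e_2 .
\end{align*}
On $i\R$, the evenness of $\tilde e_j$, (\ref{cs}) and Lemma \ref{data}(c) give
\[
\Theta(\nu)^2\phi(-\nu)=(-\sn+\cc R)e^{l_2}\tilde e_1+(\cc-\sn R)e^{l_1}\tilde e_2=\phi^*(\nu)+R\phi(\nu).
\]
We normalize by setting
\[
m_\pm(\nu)=\Gamma(1\pm\nu)(r/2)^{\mp\nu}\Theta^{\pm1}Z[J_{\pm\nu}] .
\]
The last identity becomes
\begin{equation}\label{jump}
m_+(-\nu)=m_-(\nu)+\tilde R(\nu)t^\nu m_+(\nu),\qquad\tilde R=\frac{R\,\Gamma(1-\nu)}{\Theta^2\,\Gamma(1+\nu)} .
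\end{equation}
By the power series of the Bessel functions,
\[
m_\pm=\Theta^{\pm1}\big(Z_1j_{\pm\nu}+Z_2(j_{\pm\nu}'\pm\nu j_{\pm\nu})\big),\qquad j_\nu=\sum_{n\ge0}\frac{(-t)^n}{n!\,(\nu+1)\cdots(\nu+n)} .
\]
For fixed $r$, this formula, (\ref{more}) and Lemma \ref{data}(b) show that $m_+-1\in\mathbb H$ and
\begin{equation}\label{m1}
\lim_{\nu\to+\infty}\nu(m_+-1)=b-t+\text{const},
\end{equation}
where the constant does not depend on $r$. They also show that
\[
|m_--1|\le C|\nu|^{-1}(1+(\re\nu)^{-1/2})
\]
on the right half-circles of radii $n+\frac12$. In $\re\nu>0$ the only singularities of $m_-$ are simple poles at the integers. As $J_{-n}=(-1)^nJ_n$, the residue at $n$ is $\pm\Theta(n)^{-2}t^nm_+(n)/(n!(n-1)!)$.

For $\re\nu>0$, Cauchy's formula reads
\[
m_+(\nu)-1=\frac1{2\pi i}\int_{i\R}\frac{m_+(-z)-1}{\nu+z}\,dz .
\]
We insert (\ref{jump}) and fix an integer $N\ge1$. In the term with $m_--1$ we close the contour to the right. In the other term we shift it to $\re z=N+\frac12$. This is allowed because, by Lemma \ref{data}(a) and Stirling's formula, $\tilde R$ decreases rapidly in vertical strips and has at most simple poles, located at the integers. The result is
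\begin{equation}\label{mar}
m_+(\nu)=1+\int_{\mathcal S}\frac{t^zm_+(z)}{\nu+z}\,d\varpi(z),\qquad\mathcal S=\{1,2,\dots\}\cup\{\re z=N+\tfrac12\}.
\end{equation}
Here $\varpi$ is a complex measure that does not depend on $t$, and $\int|z|^jd|\varpi|<\infty$ for all $j$.

The function $m_+$ is bounded on $\mathcal S$. On the space of bounded continuous functions on $\mathcal S$, the integral operator in (\ref{mar}) has norm $O(t)$ and is a $C^N$ function of $t\in[0,1]$. Hence $m_+|_{\mathcal S}$ is $C^N$ in $t$ up to $t=0$. By (\ref{mar}), the limit in (\ref{m1}) equals $\int t^zm_+\,d\varpi$, which is then also $C^N$. As $N$ is arbitrary, the Lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{transp}.}

By Lemmas \ref{inf} and \ref{zero}, $q$ is a real radial Schwartz function with the required decay. Let $\nu>0$. The function $\psi_\nu=\sqrt{\pi/2}\,Z[J_\nu]$ solves (\ref{ode}). Since $Z(r,\nu)$ is bounded as $r\to0$, we have $\psi_\nu=O(r^\nu)$. So $\psi_\nu$ is a multiple of the regular solution. By (\ref{J}) and Lemma \ref{inf},
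\begin{equation}\label{as}
\psi_\nu=\cc\,e^{-l(\nu)/2}e_1-\sn\,e^{l(\nu)/2}e_2+O(r^{-N}),\qquad r\to\infty .
\end{equation}
For $\nu=n+\frac12$, $n=0,1,\dots$, the function $r^{-1/2}\psi_\nu$ solves the radial equation of $-\Delta+q-1$ with angular momentum $n$. For these $\nu$ one of $\cc$, $\sn$ vanishes. So $\psi_\nu$ is asymptotic to a non-zero multiple of $J_\nu$. Thus all phase shifts are zero modulo $\pi$, which proves (i).

If $q$ were zero, $\psi_\nu$ would be a multiple of $J_\nu$ for every $\nu>0$. By (\ref{J}) and (\ref{as}), $e^{l(\nu)}=1$ whenever $\cc\sn\ne0$. This would give $l\equiv0$, contrary to Lemma \ref{data}(d).

Finally, let $\V=(E+m)^{-1}qP_+$, where $P_+=\operatorname{diag}(I_2,0)$. We have $P_+R_0^+P_+=(E+m)(-\Delta-k^2\mp i0)^{-1}P_+$ for $\pm E>m$. Therefore
\[
\V-\V R^+\V=\V(I+R_0^+\V)^{-1}=(E+m)^{-1}\mathcal T_\pm P_+,\qquad\mathcal T_\pm=q\big(I+(-\Delta-k^2\mp i0)^{-1}q\big)^{-1}.
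\]
By (i) and the stationary formula for the Schr\"odinger operator, the kernel of $\mathcal T_+$ in momentum space vanishes for $|\xi|=|\xi'|=k$. So does the kernel of $\mathcal T_-=\mathcal T_+^*$. Now (\ref{stat}) gives $S(E)=I$, and the proof is complete.

\end{document}
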